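\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bbb}{\mathfrak{b}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\fund}{\mathfrak{X}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\bs}{\backslash}
\newcommand{\niso}{\operatorname{niso}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\fin}{\operatorname{fin}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
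\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Convergence of zeta functions of PVSs]{A short proof of the convergence of zeta functions of prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finis and Lapid that the zeta function of a regular reductive prehomogeneous vector space over a number field, with the isotropic orbits removed, converges in the positive orthant.
The argument treats one ray in the Siegel set at a time and needs no combinatorics of support sets.
With one more step it covers non-regular spaces as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

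\section{Introduction}

Zeta functions of prehomogeneous vector spaces (PVSs) go back to M.~Sato and Shintani \cite{SS}; the book \cite{Kim} is a general reference.
They serve to count arithmetic objects \cite{Y93}, and they occur on the geometric side of the trace formula \cite{Hof}.
Their convergence was proved under various hypotheses by F.~Sat\=o \cite{S83}, Yukie \cite{Y93,Y95} and H.~Saito \cite{Sai}, and for all regular reductive PVSs by Finis and Lapid \cite{FL}.

The aim of this note is a short proof of the theorem of Finis and Lapid.
Its only substantial input is reduction theory.
The proof also shows that regularity can be dropped, which confirms an expectation stated in \cite[\S4]{FL}.

Let $\rho$ be a representation of a connected reductive group $G$ on a space $V$, all defined over a number field $F$ with adele ring $\A$.
Assume that there is an open orbit $X$, and denote the fundamental characters by $\chi_1,\dots,\chi_r$.
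We abbreviate $\rho(g)v$ to $gv$.
The result is easiest to state in the following case.

\begin{theorem}[Finis--Lapid]\label{thm:simple}
Assume that the stabilizers of the points of $X$ have semisimple identity components.
If $\phi$ is continuous and rapidly decreasing on $V(\A)$ and $\Re s_1,\dots,\Re s_r>0$, then
\[
\int_{G(F)\bs G(\A)}\sum_{v\in X(F)}\phi(g^{-1}v)\,\abs{\det\rho(g)}^{-1}\prod_{i=1}^r\abs{\chi_i(g)}^{-s_i}\,dg
\]
is absolutely convergent.
\end{theorem}

In the general statement (Theorem \ref{thm:main}) the so-called isotropic vectors are left out of the sum, and the central directions on which all $\chi_i$ are trivial are left out of the integral.

The idea of the proof is as follows.
One has to show that the integrand decays along each ray of a Siegel set.
Let $x$ be the direction of the ray.
The decay is rapid unless $v_0=\lim_{t\to-\infty}\exp(tx)v$ exists for some $v$ in the sum.
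In that case the surjection $\Lg\to V$ given by $v$ respects the filtrations defined by $x$, and a comparison of dimensions shows that the rate of decay is non-negative.
If the rate is zero, then $v_0$ lies in the orbit of $v$ under the parabolic subgroup $P$ attached to $x$, and $G_v^\circ\subset P$.
Since $\exp(\R x)$ fixes $v_0$, the modular character of $P$ then exhibits $v$ as isotropic.

The note is organized as follows.
Notation is fixed in \S\ref{sec:pvs}.
In \S\ref{sec:statement} we state the theorem and compare our proof with earlier work.
The proof consists of a lattice point estimate (\S\ref{sec:theta}) and the argument just sketched (\S\ref{sec:proof}).
Non-regular spaces are treated in \S\ref{sec:nonreg}.

\section{Prehomogeneous vector spaces}\label{sec:pvs}

\subsection{General notation}
Let $F$ be a number field of degree $n$, and write $\A=F_\infty\times\A_{\fin}$.
We embed $F$ in $\C$ and identify varieties with their sets of complex points.
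The group of $F$-rational characters of an $F$-group $L$ is denoted by $X^*(L)$.
For $y\in\R$ we put $y_\pm=\max(0,\pm y)$.

Let $G$ be a connected reductive $F$-group with complex Lie algebra $\Lg$.
Let $T_0$ be a maximal $F$-split torus and $P_0\supset T_0$ a minimal parabolic $F$-subgroup.
We use the following notation.
\begin{itemize}
\item $\aaa_0\subset\Lie T_0$ is the real span of the cocharacters of $T_0$. Thus $\chi(\exp x)=e^{\sprod\chi x}$ for $\chi\in X^*(T_0)$ and $x\in\aaa_0$.
\item $\Phi$ is the list of weights of $T_0$ on $\Lg$, with multiplicities. It is stable under $\alpha\mapsto-\alpha$.
\item $\aaa_0^G$ and $\aaa_G$ are the annihilators in $\aaa_0$ of $X^*(G)$ and of $\Phi$, respectively. We have $\aaa_0=\aaa_0^G\oplus\aaa_G$ and $\aaa_G=\Hom(X^*(G),\R)$.
\item $\aaa_{0,+}$ is the closed positive chamber, and $\aaa_{0,+}^G=\aaa_{0,+}\cap\aaa_0^G$.
\item For $x\in\aaa_0$, the element $a_x\in T_0(F_\infty)$ is defined by $\chi(a_x)=e^{\sprod\chi x/n}\in\R\subset F_\infty$ for all $\chi\in X^*(T_0)$. The idelic norm of $\chi(a_x)$ is $\abs{\chi(a_x)}=e^{\sprod\chi x}$.
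\item $G(\A)^1$ is the common kernel of the $\abs\chi$, $\chi\in X^*(G)$. The elements $a_y$, $y\in\aaa_G$, form a central complement to it, so that $G(\A)^1\bs G(\A)=\aaa_G$.
\end{itemize}

\subsection{}
Let $\rho:G\to\GL(V)$ be a \emph{reductive PVS}, that is, an $F$-representation of $G$ with a Zariski open orbit $X$.
Let $\Psi$ be the list of weights of $T_0$ on $V$, with multiplicities.
For $u\in V$ put
\[
D_u:\Lg\to V,\qquad D_u(\xi)=d\rho(\xi)u.
\]
The kernel of $D_u$ is the Lie algebra of the stabilizer $G_u$, and $D_u$ is onto if $u\in X$.

We need the following standard facts (see \cite[Ch.~2]{Kim} and \cite[\S1]{S82}).
The union of the components of codimension one of $V\setminus X$ is the zero set of a product $f=f_1\cdots f_r$ of non-proportional $F$-irreducible polynomials.
They satisfy $f_i(gu)=\chi_i(g)f_i(u)$, where the $\chi_i\in X^*(G)$ are the \emph{fundamental characters}.
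For any $v\in X(F)$, the set $\fund=\{\chi_1,\dots,\chi_r\}$ is a basis of the kernel of $X^*(G)\to X^*(G_v)$.
The PVS is \emph{regular} if and only if $X=\{f\ne0\}$, or equivalently, if and only if $G_v^\circ$ is reductive.

We write $\fund^\perp$ for the annihilator of $\fund$ in $\aaa_G$, and $\R_{>0}\fund$ for the set of sums $\sum s_i\chi_i$ with all $s_i>0$.
The group $G^\star=G^{\der}G_v$ does not depend on $v\in X(F)$.

\begin{definition}[{\cite[Definition 2.7]{FL}}]
A vector $v\in X(F)$ is \emph{non-isotropic} if the restriction map $X^*(G)\to X^*(G_v^\circ)$ has finite cokernel.
These vectors form a $G(F)$-stable set $X(F)^{\niso}$.
\end{definition}

\section{Statement of main result}\label{sec:statement}

For a compact subgroup $K$ of $V(\A_{\fin})$, let $C_K$ be the Fr\'echet space of continuous functions $\phi$ on $V(\A)$ that are supported in $V(F_\infty)\times K$ and for which all the norms
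\[
\nu_M(\phi)=\sup_{v\in V(\A)}\abs{\phi(v)}(1+\norm{v_\infty})^M,\qquad M\ge0,
\]
are finite.
The space $C_{\rd}(V(\A))$ of rapidly decreasing functions is the inductive limit of the $C_K$.
For $\phi$ in this space and $g,a\in G(\A)$ put
\[
\theta^{\niso}_\phi(g)=\sum_{v\in X(F)^{\niso}}\phi(g^{-1}v),\qquad
I_\phi(a)=\abs{\det\rho(a)}^{-1}\int_{G(F)\bs G(\A)^1}\theta^{\niso}_\phi(ga)\,dg.
\]
The following observation from \cite[\S4]{FL} is needed for the zeta function to make sense.

\begin{lemma}\label{lem:inv}
The image of $G^\star(\A)$ in $\aaa_G$ is $\fund^\perp$.
For $\phi\ge0$, the function $I_\phi:G(\A)\to[0,\infty]$ is left invariant under $G(\A)^1G^\star(\A)$.
\end{lemma}

\begin{proof}
Let $v\in X(F)$ and $L=G_v^\circ$.
The map $L(\A)\to\Hom(X^*(L),\R)$ is onto, and $\Z\fund$ has finite index in the kernel of $X^*(G)\to X^*(L)$.
Hence the image of $L(\A)$ in $\aaa_G$ is $\fund^\perp$.
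The same holds for $G^\star(\A)\supset L(\A)$, on which the $\chi_i$ are trivial.

Since $\Lg/\Lie L\simeq V$ as $L$-modules, conjugation by $h\in L(\A)$ has modulus $\abs{\det\rho(h)}^{-1}$ on $L'=L(\A)\cap G(\A)^1$. On $G(\A)^1$ it has modulus $1$.
In particular $L'$ is unimodular, and the $G(F)$-orbit of a non-isotropic $v$ contributes to $I_\phi(a)$ a constant multiple of
\[
\abs{\det\rho(a)}^{-1}\int_{L'\bs G(\A)^1}\phi(a^{-1}g^{-1}v)\,dg.
\]
This function of $a$ is left invariant under $G(\A)^1$, and also under $h\in L(\A)$, by the substitution $g\mapsto hgh^{-1}$.
Finally, $G(\A)^1L(\A)=G(\A)^1G^\star(\A)$ by the first part.
\end{proof}

For $\lambda=\sum s_i\chi_i\in\C\fund$ write $a^\lambda=\prod\abs{\chi_i(a)}^{s_i}$.

\begin{theorem}[{Finis--Lapid \cite[Theorem 4.3]{FL}}]\label{thm:main}
Let $V$ be a regular reductive PVS and $\phi\in C_{\rd}(V(\A))$.
For $\Re\lambda\in\R_{>0}\fund$,
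\[
Z(\phi,\lambda)=\int_{G(\A)^1G^\star(\A)\bs G(\A)}I_\phi(a)\,a^{-\lambda}\,da
\]
converges absolutely as a double integral.
It is holomorphic in $\lambda$ and continuous in $\phi$.
\end{theorem}

If $G_v^\circ$ is semisimple, then $X(F)^{\niso}=X(F)$ and $\fund^\perp=0$, and we recover Theorem \ref{thm:simple}.

F.~Sat\=o and Saito \cite{S83,Sai} obtained their results by decomposing $X(F)$ into rational orbits.
Like Finis and Lapid, we estimate the theta function on a Siegel set instead.
This method is due to Weil \cite{Weil} for the sum over all of $V(F)$.
Yukie \cite{Y93,Y95} applied it to sums over generic vectors, by exploiting the coordinates of such vectors that cannot vanish simultaneously.
Proposition \ref{prop:theta} below is a variant of their estimates and of \cite[Lemma 5.8]{FL}.

The real difficulty is to prove that the resulting exponent is positive.
Here we take two ideas from \cite{FL}.
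The first is to compare weights with roots by means of the surjection $D_v$ \cite[Lemma 5.6]{FL}.
The second concerns a subspace $U$ that meets $X$ and is stable under a parabolic subgroup $P$ with $\dim V/U=\dim G/P$: then $U\cap X$ is a single $P$-orbit, and the connected stabilizers of its points lie in $P$ \cite[Proposition 6.4]{FL}.
We reprove both in the form we need.

The simplification lies in the way $U$ and $P$ are found.
Finis and Lapid split the theta function according to supports and match weights with roots for each support.
They construct an enveloping parabolic subgroup by convex geometry, enlarge the support to a ``special'' subspace, and rule out the ``exceptional'' special subspaces by Galois descent of a torus \cite[\S\S5--7]{FL}.
We fix a direction $x$ rather than a support.
It supplies $U$, $P$ and a limit point $v_0$ at once, and these steps become unnecessary.
The objects attached to $x$ are familiar from the theory of instability \cite{Kem}.
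They also occur in the converse half of \cite[Proposition 7.4]{FL}, which is not used in the convergence proof there.

\section{Bounding the theta function}\label{sec:theta}

Regularity is not used in this section.
We assume that $X(F)^{\niso}\ne\emptyset$, as otherwise there is nothing to prove.
Let $\supp v$ be the set of weights at which $v\in V$ has a non-zero component.
For $x\in\aaa_0$ define
\[
\ell(x)=\min_{v\in X(F)^{\niso}}\ \max_{\beta\in\supp v}\sprod\beta x_-,\qquad
\kappa(x)=\sum_{\alpha\in\Phi}\sprod\alpha x_--\sum_{\beta\in\Psi}\sprod\beta x_-,
\]
an empty maximum being $0$.
Only finitely many supports occur, so both functions are continuous and positively homogeneous of degree one.
Clearly $\ell\ge0$.

\begin{proposition}\label{prop:theta}
Fix $K$, a compact set $\Omega\subset G(\A)$ and an integer $N\ge0$, and put $M=n(N+2\dim V)$. Then
\[
\theta^{\niso}_{\abs\phi}(a_x\omega)\ll\nu_M(\phi)\exp\Big(\sum_{\beta\in\Psi}\sprod\beta x_+-N\ell(x)\Big),
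\]
uniformly in $\phi\in C_K$, $x\in\aaa_0$ and $\omega\in\Omega$.
\end{proposition}

\begin{proof}
Choose a $\Q$-basis $(e_j)$ of $V(F)$ consisting of weight vectors.
Their weights $\beta_j$ run $n$ times through $\Psi$.
The element $a_x$ multiplies $e_j\in V(F_\infty)$ by $t_j=e^{\sprod{\beta_j}x/n}$.

If $\phi(\omega^{-1}a_x^{-1}v)\ne0$, then the finite component of $v$ lies in the compact set $\Omega_{\fin}K$.
After dividing the $e_j$ by an integer depending only on $\Omega$ and $K$, we may therefore assume that every $v$ contributing to the sum has the form $\sum m_je_j$ with $m_j\in\Z$.
Its contribution is $\ll\nu_M(\phi)R^{-M}$, where $R=1+\max_j\abs{m_j}/t_j$.
Whenever $m_j\ne0$ we have $R^n\ge e^{\sprod{\beta_j}x_-}$.
As $v$ is non-isotropic, it follows that $R^n\ge e^{\ell(x)}$, and hence
\[
R^{-M}\le e^{-N\ell(x)}\prod_j(1+\abs{m_j}/t_j)^{-2}.
\]
Now sum over all integers $m_j$, using $\sum_{m\in\Z}(1+\abs m/t)^{-2}\le1+2t\le3\max(1,t)$.
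\end{proof}

We use reduction theory \cite{God}, \cite[I.2.1]{MW} in the following form.
There is a compact set $\Omega\subset G(\A)^1$ such that for all continuous $\varphi\ge0$ on $G(F)\bs G(\A)^1$,
\begin{equation}\label{eq:red}
\int_{G(F)\bs G(\A)^1}\varphi(g)\,dg\ll\int_{\aaa_{0,+}^G}\max_{\omega\in\Omega}\varphi(a_x\omega)\,\exp\Big(-\sum_{\alpha\in\Phi}\sprod\alpha x_-\Big)\,dx.
\end{equation}
(This is integration over a Siegel set in Iwasawa coordinates. The exponential factor is $\delta_{P_0}(a_x)^{-1}$.)

Fix a complement $\bbb$ of $\fund^\perp$ in $\aaa_G$, and let $\cone$ be the closed cone $\aaa_{0,+}^G+\bbb$.
By Lemma \ref{lem:inv}, the outer integral in $Z$ may be taken over the central elements $a_y$, $y\in\bbb$.
Apply \eqref{eq:red} to $\varphi(g)=\theta^{\niso}_{\abs\phi}(ga_y)$, and then apply Proposition \ref{prop:theta}.
For $x\in\aaa_0^G+y$ and $\sigma\in\R\fund$ we have $a_y^\sigma=e^{\sprod\sigma x}$ and
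\[
\log\abs{\det\rho(a_y)}=\sum_{\beta\in\Psi}\sprod\beta x=\sum_{\beta\in\Psi}\big(\sprod\beta x_+-\sprod\beta x_-\big).
\]
Thus, for every $K$ and $N$,
\begin{equation}\label{eq:major}
Z(\abs\phi,\sigma)\ll_{K,N}\nu_M(\phi)\int_\cone e^{-\kappa(x)-\sprod\sigma x-N\ell(x)}\,dx,\qquad\phi\in C_K,\ \sigma\in\R\fund.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
Since $N$ is at our disposal, only the directions with $\ell(x)=0$ matter.

\begin{proposition}\label{prop:pos}
Let $V$ be regular, $\sigma\in\R_{>0}\fund$ and $0\ne x\in\cone$.
If $\ell(x)=0$, then $\kappa(x)+\sprod\sigma x>0$.
\end{proposition}

\begin{proof}
For $t\in\R$ let $\Lg_{\ge t}\subset\Lg$ and $V_{\ge t}\subset V$ be the sums of the eigenspaces of $x$ with eigenvalue at least $t$.
Then $\Lp=\Lg_{\ge0}$ is the Lie algebra of a standard parabolic $F$-subgroup $P$, and $P$ stabilizes $U=V_{\ge0}$.
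The hypothesis $\ell(x)=0$ says that $U$ contains some $v\in X(F)^{\niso}$.

\emph{Step 1: both terms are non-negative.}
The limit $v_0=\lim_{t\to-\infty}\exp(tx)v$ exists in $U$ and is fixed by $\exp(\R x)$.
Since $f_i(\exp(tx)v)=e^{t\sprod{\chi_i}x}f_i(v)$ and $f_i(v)\ne0$, we get
\begin{equation}\label{eq:chi}
\sprod{\chi_i}x\ge0,\quad\text{and}\quad f_i(v_0)\ne0\ \text{ if }\sprod{\chi_i}x=0.
\end{equation}
For $u\in U$ the map $D_u$ sends $\Lg_{\ge t}$ into $V_{\ge t}$.
For $u\in U\cap X$, and in particular for $u=v$, it therefore induces a surjection $\Lg/\Lg_{\ge t}\to V/V_{\ge t}$.
As $y_-$ is the length of the set $\{t\mid y<t<0\}$, we obtain
\begin{equation}\label{eq:kappa}
\kappa(x)=\int_{-\infty}^0\big(\dim\Lg/\Lg_{\ge t}-\dim V/V_{\ge t}\big)\,dt\ge0.
\end{equation}

It remains to derive a contradiction from the assumption
\begin{equation}\label{eq:zero}
\kappa(x)=\sprod{\chi_1}x=\dots=\sprod{\chi_r}x=0.
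\end{equation}
Under this assumption $f(v_0)\ne0$ by \eqref{eq:chi}, and $x\in\aaa_0^G$ because $\bbb\cap\fund^\perp=0$.

\emph{Step 2: $U\cap X=Pv$ and $G_v^\circ\subset P$.}
The integrand in \eqref{eq:kappa} is non-negative, and for $t<0$ close to $0$ it equals $\dim\Lg/\Lp-\dim V/U$.
So this number is zero, and for every $u\in U\cap X$ the surjection $\Lg/\Lp\to V/U$ is bijective.
In other words $D_u^{-1}(U)=\Lp$.
Hence $\Lie G_u\subset\Lp$ and, since $D_u$ is onto, $D_u(\Lp)=U$.
Thus $G_u^\circ\subset P$ and $Pu$ is Zariski open in $U$.
Any two open orbits in $U$ meet, so $U\cap X=Pv$.

\emph{Step 3: a character of $P$.}
Let $\Delta\in X^*(P)$ be the determinant of the adjoint action on $\Lp$.
It restricts to an element of $X^*(G_v^\circ)$.
As $v$ is non-isotropic, there are $m\ge1$ and $\chi\in X^*(G)$ such that $\psi=\Delta^m\chi^{-1}$ is trivial on $G_v^\circ$.
Passing to a power, we may assume that $\psi$ is trivial on $P\cap G_v$.
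Then $f_\psi(pv)=\psi(p)$ defines a nowhere vanishing regular function on $U\cap X$, and
\begin{equation}\label{eq:fpsi}
f_\psi(\exp(tx)v)=e^{t\sprod\psi x},\qquad
\sprod\psi x=m\sum_{\alpha\in\Phi}\sprod\alpha x_+>0,
\end{equation}
because $0\ne x\in\aaa_0^G$.

\emph{Step 4: passage to the limit.}
Since $V$ is regular and $f(v_0)\ne0$, we have $v_0\in U\cap X$.
Letting $t\to-\infty$ in \eqref{eq:fpsi} gives $f_\psi(v_0)=0$, a contradiction.
\end{proof}

\begin{example}
Let $\GL_2$ act on binary quadratic forms and let $x=\operatorname{diag}(1,-1)$.
The eigenvalues of $x$ are $2,0,0,-2$ on $\Lg$ and $2,0,-2$ on $V$, so \eqref{eq:zero} holds.
The space $U$ consists of the forms $az_1^2+bz_1z_2$.
The non-degenerate ones among them are all isotropic, so $\ell(x)>0$, as the proposition predicts.
\end{example}

\subsection{}
We now deduce Theorem \ref{thm:main}.
Let $\Sigma\subset\R_{>0}\fund$ be compact, and let $S$ be the set of unit vectors in $\cone$ for some norm on $\aaa_0$.
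The open subsets
\[
\{(\sigma,x)\in\Sigma\times S\mid\kappa(x)+\sprod\sigma x+N\ell(x)>0\},\qquad N=0,1,2,\dots,
\]
of the compact space $\Sigma\times S$ increase with $N$, and they cover it by Proposition \ref{prop:pos}.
So one of them is the whole space.
By homogeneity, there are $N$ and $c>0$ such that
\[
\kappa(x)+\sprod\sigma x+N\ell(x)\ge c\norm x,\qquad\sigma\in\Sigma,\ x\in\cone.
\]
The integrand in \eqref{eq:major} is then at most $e^{-c\norm x}$.
This proves absolute convergence for $\Re\lambda\in\Sigma$.
The majorant does not depend on $\lambda$, so holomorphy follows by dominated convergence.
Finally, $\abs{Z(\phi,\lambda)}\ll_{K,\Sigma}\nu_M(\phi)$ on each $C_K$, which gives continuity in $\phi$. \qed

\section{PVSs without the regularity assumption}\label{sec:nonreg}

Finis and Lapid expected the following extension \cite[\S4]{FL}.
As they point out, the case $r=0$ follows from the mean value theorems of Ono \cite{Ono} and Morishita--Watanabe \cite{MoW}.

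\begin{theorem}
The conclusions of Theorem \ref{thm:main} hold for every reductive PVS.
\end{theorem}

\begin{proof}
Regularity entered only in Step 4 of the proof of Proposition \ref{prop:pos}.
We keep the notation of that proof and the assumption \eqref{eq:zero}.
It suffices to extend $f_\psi$ to a nowhere vanishing regular function on an open subset of $U$ containing $v_0$.
Letting $t\to-\infty$ in \eqref{eq:fpsi} then gives the same contradiction as before.

For $u\in U$ let $J(u)$ be the determinant, in fixed bases, of the map $\Lg/\Lp\to V/U$ induced by $D_u$.
By Step 2, $J$ is a polynomial on $U$ without zeros on $U\cap X$.
The identity $D_{pu}=\rho(p)D_u\Ad(p)^{-1}$ gives
\[
J(\exp(tx)v)=e^{t\kappa(x)}J(v)=J(v),
\]
and so $J(v_0)\ne0$.
Thus the open set $U'=\{u\in U\mid J(u)f(u)\ne0\}$ contains both $U\cap X$ and $v_0$.

Let $V'=\{f\ne0\}\subset V$.
The action map $G\times U'\to V'$ is smooth, since it is $G$-equivariant and its differential at $(1,u)$ has image $D_u(\Lg)+U=V$.
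By the definition of $f$, the set $V'\setminus X$ has codimension at least two in $V'$.
Hence its preimage $G\times(U'\setminus X)$ has codimension at least two in $G\times U'$, and so does $U'\setminus X$ in $U'$.
As $U'$ is normal, both $f_\psi$ and $1/f_\psi$ extend to regular functions on $U'$.
The product of the two extensions is $1$, so neither of them vanishes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FL} T.~Finis and E.~Lapid, \emph{On the convergence of zeta functions of prehomogeneous vector spaces}, arXiv:2405.04153 (2024).

\bibitem{God} R.~Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques}, S\'eminaire Bourbaki 1962/63, exp.~257.

\bibitem{Hof} W.~Hoffmann, \emph{The trace formula and prehomogeneous vector spaces}, Families of automorphic forms and the trace formula, Simons Symp., Springer, 2016, 175--215.

\bibitem{Kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

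\bibitem{Kim} T.~Kimura, \emph{Introduction to prehomogeneous vector spaces}, Transl. Math. Monogr. 215, Amer. Math. Soc., 2003.

\bibitem{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge Univ. Press, 1995.

\bibitem{MoW} M.~Morishita and T.~Watanabe, \emph{A note on the mean value theorem for special homogeneous spaces}, Nagoya Math. J. \textbf{143} (1996), 111--117.

\bibitem{Ono} T.~Ono, \emph{A mean value theorem in adele geometry}, J. Math. Soc. Japan \textbf{20} (1968), 275--288.

\bibitem{Sai} H.~Saito, \emph{Convergence of the zeta functions of prehomogeneous vector spaces}, Nagoya Math. J. \textbf{170} (2003), 1--31.

\bibitem{S82} F.~Sat\=o, \emph{Zeta functions in several variables associated with prehomogeneous vector spaces. I. Functional equations}, Tohoku Math. J. (2) \textbf{34} (1982), 437--483.

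\bibitem{S83} F.~Sat\=o, \emph{Zeta functions in several variables associated with prehomogeneous vector spaces. II. A convergence criterion}, Tohoku Math. J. (2) \textbf{35} (1983), 77--99.

\bibitem{SS} M.~Sato and T.~Shintani, \emph{On zeta functions associated with prehomogeneous vector spaces}, Ann. of Math. (2) \textbf{100} (1974), 131--170.

\bibitem{Weil} A.~Weil, \emph{Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113} (1965), 1--87.

\bibitem{Y93} A.~Yukie, \emph{Shintani zeta functions}, London Math. Soc. Lecture Note Ser. 183, Cambridge Univ. Press, 1993.

\bibitem{Y95} A.~Yukie, \emph{On the convergence of the zeta function for certain prehomogeneous vector spaces}, Nagoya Math. J. \textbf{140} (1995), 1--31.

\end{thebibliography}

\end{document}
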